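# A Short Proof of Fast Convergence of Best-Response Dynamics in Lottery Contests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghosh and Goldberg bounded the time that randomized best-response dynamics takes to reach an $\epsilon$-approximate equilibrium of a lottery contest with $n\ge3$ homogeneous agents. We give a short, elementary proof of their upper and lower bounds. A one-line inequality for the total output replaces their Markov chain analysis, and exact identities for the potential replace their Hessian computations. Both bounds improve along the way. The upper bound no longer deteriorates as the largest selection probability approaches $1/2$, and the lower bound depends on $\epsilon$ through $\log(1/\epsilon)$ instead of $\log\log(1/\epsilon)$.

## 1 Introduction

In Tullock's lottery contest [9], agents pay for their output and share a prize in proportion to it. When all agents have the same cost, the equilibrium has a simple formula. It is less clear whether agents who only react to one another will find it, and how soon.

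Ghosh and Goldberg [7] answered this for best-response dynamics, in which one randomly chosen agent moves at each step. Each agent is chosen with probability at most $U<1/2$ and, unless she has just moved, at least $L>0$. Their main theorem concerns $n\ge3$ agents. It says that, with probability $1-\delta$, an $\epsilon$-approximate equilibrium is reached within
$$O\left(\frac{\log\log(1/\gamma)}{1-2U}+\frac{\log(n/(\epsilon\delta))}{L(1-2U)}+\frac{\log(1/\delta)}{(1-2U)^2}\right)$$
steps, where $\gamma$ describes the initial state. It also gives the worst-case lower bound
$$\Omega\left(\Big(n+\frac1L\Big(1-\frac1{nU}\Big)\Big)\log(n\delta)+\log\log\frac1\epsilon+\log\log\frac1\gamma\right).$$

### 1.1 Our Results

We prove both bounds from first principles (Theorem 1). Our upper bound is $O\big(\log\log\frac1\gamma+\frac1L\log\frac n{\epsilon\delta}\big)$, with no factors of $1/(1-2U)$. Our lower bound has $\log(1/\epsilon)$ in place of $\log\log(1/\epsilon)$. The only probabilistic tools we use are the inequalities of Markov and Chebyshev.

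**Intuition for the proof of convergence.** We keep the three-part outline of [7]: a warm-up, the growth of the total output $s$, and the decay of a potential. The main new observation is that, just after an agent best responds, every other agent's output is at most $s^2$. So if a different agent $i$ moves next, the new total is at least $\sqrt{s(1-\sqrt{x_i})}$.

This inequality holds for every order of moves. It keeps $s$ away from $0$ during the warm-up, which takes a case analysis in [7]. It then drives $s$ up to a constant, for which [7] uses a coupling with an infinite Markov chain and a concentration bound.

In the third part, the potential and the sum of the decrements available to the agents are both compared with one sum of squares. This replaces three eigenvalue computations. Each part ends with the same application of Markov's inequality.

### 1.2 Related Work

Ewerhart [4] found the cubic potential that we use. We take its normalization, the model, and the outline of the upper bound from Ghosh and Goldberg [7]. They also compare consecutive moves, obtaining $s_{t+1}\ge(\sqrt3/2)s_t$ after the warm-up, and they use a coupon-collector argument for the lower bound. We do not revisit their results on two agents or on non-homogeneous agents.

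Ghosh [5] treats general convex costs with a different, non-smooth potential. That analysis already avoids the assumption $U<1/2$, and it too works in a region that the dynamics never leaves. For uniform selection, its upper bound has $n^2\log n$ where [7] has $n$, so it does not imply the theorem considered here. Ghosh also proves a lower bound of $\Omega(\log(1/\epsilon)/\log n)$ for every order of moves. For lottery contests, our argument removes the factor $\log n$. Continuous-time dynamics, for which the agents need not be homogeneous, are studied in [3, 6].

Two standard ideas appear below. Comparing the progress available along the coordinates with the value of the objective is the Polyak–Łojasiewicz approach to coordinate descent [8]. Combining an expected contraction with Markov's inequality is known as multiplicative drift [2]. The asymptotic coupon-collector bounds that [7] quotes from [1] are not needed, and no result of any cited work is assumed.

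## 2 Preliminaries

We write $\lg$ and $\ln$ for logarithms to bases $2$ and $e$. Throughout, $n\ge3$, $\sigma=1-1/n$, and $\varphi(z)=z(1-z)$. Note that $2/3\le\sigma<1$.

### 2.1 Lottery Contest

A profile is a vector $x\in\mathbb R_{\ge0}^n$ of outputs, with total $s=\sum_i x_i$. After rescaling so that the common unit cost is $1$, agent $i$ has utility $u_i(x)=x_i/s-x_i$, or $1/n$ if $s=0$. We call $s-x_i$ her *opposition*.

If her opposition lies in $(0,1)$, put $r_i=\sqrt{s-x_i}$. Substituting $x_i=s-r_i^2$ gives
$$u_i(x)=(1-r_i)^2-\frac{(s-r_i)^2}{s}.\tag{1}$$
Her best utility is therefore $(1-r_i)^2$. She obtains it by moving the total to $r_i$, which makes her output $\varphi(r_i)$.

### 2.2 Best-Response Dynamics

No best response exists against opposition $0$. As in [7], a fixed value $a\in(0,1/4)$ is played in that case. The response to opposition $y$ is thus
$$BR(y)=\begin{cases}a,&y=0,\\ \sqrt y-y,&0<y<1,\\ 0,&y\ge1,\end{cases}$$
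and it never exceeds $1/4$. At each step one agent replaces her output by this response. Let $x_t$ be the profile after $t$ steps and $s_t$ its total.

A move is *active* if the mover's opposition is less than $1$. It is a *repeat* if the same agent made the previous move. A repeat changes nothing.

The initial state enters the bounds through
$$\gamma=\min(A\cup B\cup\{a\}),\qquad A=\{x_{0,i}:0<x_{0,i}<1\},\qquad B=\Big\{\sqrt{(1-\sqrt z)/2}:z\in A\Big\}.$$
So $\gamma<1/4$, and every $z\in A$ satisfies $z\ge\gamma$ and $1-\sqrt z\ge2\gamma^2$.

**Randomized model.** Given the history, a *selection rule* chooses each agent with probability at most $U<1/2$. It chooses each agent other than the previous mover with probability at least $L>0$. The first step shows that $L\le1/n\le U$.

Every agent automatically has probability at least $1-(n-1)U$, so raising $L$ to this value does not change the set of rules. We therefore assume
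$$L+(n-1)U\ge1.\tag{2}$$
This normalization matters only for the lower bound. There it is necessary, in [7] as well: for $n=3$ and $U=0.4$, letting $L\to0$ would make the bound diverge without admitting any new rule.

### 2.3 Equilibrium

The equilibrium $x^*$ has $x_i^*=\sigma/n=\varphi(\sigma)$ for all $i$, and total $\sigma$. A profile $x$ is an *$\epsilon$-approximate equilibrium* if $u_i(x)\ge(1-\epsilon)u_i(z,x_{-i})$ for every agent $i$ and every $z\ge0$. When all oppositions lie in $(0,1)$, identity (1) shows that this is equivalent to
$$(s-r_i)^2\le\epsilon\, s\,(1-r_i)^2\quad\text{for all }i.\tag{3}$$

### 2.4 A Potential Function

The potential of [4, 7] is
$$f(x)=\frac{s^3}3-\sum_{i<j}x_ix_j+\frac{\sigma^3}6 .$$
Let $V=\sum_i(x_i-s/n)^2$. Since $\sum_{i<j}x_ix_j=(\sigma s^2-V)/2$, we have
$$f(x)=\frac V2+\frac{(s-\sigma)^2(2s+\sigma)}6 .$$
For $s\le1$, these two expressions give
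$$f(x)\le\frac12\qquad\text{and}\qquad\frac{(s-\sigma)^2}9\le f(x)\le\frac{V+(s-\sigma)^2}2.\tag{4}$$

## 3 Three or More Homogeneous Agents

**Theorem 1.** *Let $n\ge3$ and $\epsilon,\delta\in(0,1)$. The following hold with absolute implied constants.*

*(Upper bound.) For every initial profile and every selection rule, with probability at least $1-\delta$, the dynamics reaches an $\epsilon$-approximate equilibrium within*
$$O\left(\log\log\frac1\gamma+\frac1L\log\frac n{\epsilon\delta}\right)$$
*steps, and all later profiles are also $\epsilon$-approximate equilibria.*

*(Lower bound.) Let $\epsilon\le1/2$ and $\gamma\in(0,1/4)$. There are an instance with parameter $\gamma$ and a selection rule for which, with probability at least $1-\delta$, reaching an $\epsilon$-approximate equilibrium takes*
$$\Omega\left(\Big(n+\frac1L\Big(1-\frac1{nU}\Big)\Big)\log(1+n\delta)+\log\frac1\epsilon+\log\log\frac1\gamma\right)$$
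*steps.*

Each bound implies its counterpart in Section 1. The range $\epsilon\le1/2$ is the one in which the term $\lg\lg(1/\epsilon)$ of [7] is nonnegative. Taking $L=U=1/n$ gives the following.

**Corollary 2.** *Under uniform selection, the upper bound is $O\big(\log\log\frac1\gamma+n\log\frac n{\epsilon\delta}\big)$ and the lower bound is $\Omega\big(n\log(1+n\delta)+\log\frac1\epsilon+\log\log\frac1\gamma\big)$.*

**Proof of Theorem 1.** Both bounds start from the following lemma.

**Lemma 3.** *Suppose that $x$ results from an active move by agent $j$. Then $0<s<1$, so the next move is also active. If an agent $i\ne j$ makes that move, her opposition is positive and the new total is*
$$s'=\sqrt{s-x_i}\ \ge\ \sqrt{s\,(1-\sqrt{x_i})}.$$

*Proof.* The pair $(s-x_j,\,s)$ is either $(0,a)$ or $(y,\sqrt y)$ with $0<y<1$. In both cases $0<s<1$ and $x_i\le s-x_j\le s^2$. Hence $x_i\le s\sqrt{x_i}$, and $s-x_i\ge s(1-\sqrt{x_i})>0$. ∎

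### 3.1 Lower Bound

Take $a=\gamma$ and $x_0=(a,0,\dots,0)$. This instance has parameter $\gamma$, since the only element of $B$ exceeds $1/2$. The profile $x_0$ is the result of an active move by agent $1$ from the zero profile. Treating her as the previous mover, we may apply Lemma 3 at every step. In particular, $0<s_t<1$ and $s_{t+1}\le\sqrt{s_t}$ for all $t$.

Let $T$ be the first time at which the profile is an $\epsilon$-approximate equilibrium; we may assume that $T$ is finite. An agent with output $0$ has utility $0$ but could obtain a positive utility. So all outputs in $x_T$ are positive, and (3) applies to $x_T$. Moreover, agents $2,\dots,n$ have all moved, so $T\ge n-1\ge2$.

**Dependence on $\gamma$.** At time $T$ some agent has utility at most $1/3$, while her best utility is at least $(1-\sqrt{s_T})^2$. Since $\epsilon\le1/2$, we get $(1-\sqrt{s_T})^2\le2/3$, and so $s_T>2^{-6}$. But $s_T\le\gamma^{2^{-T}}$. Hence $\lg\lg(1/\gamma)\le T+3\le 5T/2$.

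**Dependence on $\epsilon$.** Let $d_t=\|x_t-x^*\|_1<2$. We show that $d_T$ is small and that $d_t$ cannot shrink quickly. At time $T$, condition (3) and $s+r_i\le2\sqrt s$ give
$$|x_i-\varphi(s)|=|s-r_i|(s+r_i)\le2s\sqrt\epsilon .$$
The average of $x_i-\varphi(s)$ over $i$ is $s(s-\sigma)$, so $|s-\sigma|\le2\sqrt\epsilon$. As $\varphi$ is $1$-Lipschitz on $[0,1]$, it follows that $d_T\le4n\sqrt\epsilon$.

Let $t_0\le T$ be the time just after the first move by an agent other than $1$. At that time $n-2$ outputs are still $0$, so $d_{t_0}\ge(n-2)\sigma/n\ge2/9$. We claim that
$$d_t\le36\,d_{t+1}\qquad(t\ge t_0).$$
This is clear for a repeat, and when $d_{t+1}>1/18$. Otherwise, let $i$ be the mover and $j\ne i$ the previous mover. Then $s_t\ge\sum_{k\ne i}x_{t+1,k}\ge\sigma^2-d_{t+1}\ge7/18$. Since $x_{t+1,j}=x_{t,j}=\varphi(s_t)$,
$$d_{t+1}\ge|\varphi(s_t)-\varphi(\sigma)|=|s_t-\sigma|\,(s_t+\sigma-1)\ge|s_t-\sigma|/18 .$$
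Only one coordinate changes, so $d_t\le d_{t+1}+|s_t-\sigma|+|\sigma-s_{t+1}|\le20\,d_{t+1}$. This proves the claim.

Consequently $2/9\le36^T\cdot4n\sqrt\epsilon$. Since $18n\le36^{n-1}\le36^T$, we obtain $T\ge\frac14\log_{36}(1/\epsilon)$.

**Dependence on $n,L,U,\delta$.** Use the same selection probabilities at every step, and let $k\ge1$ of the agents $2,\dots,n$ have probability $p\le1/3$ each. Let $N$ count those who do not move in the first $t$ steps, and put $q=(1-p)^t\ge e^{-2pt}$. Then $\mathbb E N=kq$. Also $\operatorname{Var}N\le kq(1-q)$, because $(1-2p)^t\le q^2$. By Chebyshev's inequality,
$$\mathbb P[T\le t]\le\mathbb P[N=0]\le\frac{1-q}{kq}\le\frac{e^{2pt}-1}{k}.$$
So, with probability at least $1-\delta$,
$$T\ge\frac{\ln(1+k\delta)}{2p}\ge\frac{k}{2pn}\ln(1+n\delta),$$
where the last step uses the concavity of $\ln$. We apply this to two rules.

- The uniform rule has $p=1/n$ and $k=n-1$. It gives $T\ge\frac n3\ln(1+n\delta)$.
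- Let $k\le n-1$ be the largest integer with $kL+(n-k)U\ge1$. By (2), $k\ge1$. Give $k$ of the agents $2,\dots,n$ probability $L$, and give every other agent probability $\frac{1-kL}{n-k}\in[L,U]$. By maximality $(n-k-1)U<1$, so $2k\ge k+1>n-1/U$. This rule gives $T\ge\frac1{4L}\big(1-\frac1{nU}\big)\ln(1+n\delta)$.

Choose the rule with the larger bound. The bounds in $\gamma$ and $\epsilon$ hold for every order of moves, and the largest of four bounds is at least a quarter of their sum. This proves the lower bound.

### 3.2 Upper Bound

We use the following consequence of Markov's inequality three times. If $Z_t\ge0$ and $\mathbb E[Z_{t+1}\mid\text{history}]\le(1-p)Z_t$ for all $t\ge\tau$, then
$$\mathbb P[Z_{\tau+m}\ge\eta\mid\text{history up to }\tau]\le e^{-pm}Z_\tau/\eta.\tag{5}$$

**Analysis Part 1 (Warm-Up Phase).** The number of agents who have not yet moved satisfies the hypothesis of (5) with $p=L$. So, except with probability $\delta/3$, everyone moves during the first
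$$T_1=\Big\lceil\frac1L\ln\frac{3n}\delta\Big\rceil$$
steps. Condition on any history in which this happens.

**Lemma 4.** *At any time when every agent has moved, all outputs are at most $1/4$, the latest move was active, and $s\ge\gamma^2$.*

*Proof.* Every output is a value of $BR$, so it is at most $1/4$.

An inactive move sets the mover's output to $0$. If no active move precedes the first move of the last agent to start moving, then she faces opposition $0$. So some move has been active, and by Lemma 3 so were all later ones.

The opposition $y$ at the first active move is a sum of zeros and elements of $A$. That move therefore leaves a total of $a\ge\gamma$ or of $\sqrt y\ge y\ge\gamma$. At each later move, the mover's current output $x_i<1$ is either at most $1/4$ or an element of $A$. Hence $1-\sqrt{x_i}\ge\min(1/2,\,2\gamma^2)\ge\gamma^2$. By Lemma 3, $s\ge\gamma^2$ then implies $s'\ge\gamma^2$. ∎

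**Analysis Part 2 (Total Output).** From time $T_1$ on, all outputs are at most $1/4$. Lemma 3 now says that every move other than a repeat satisfies $2s'\ge\sqrt{2s}$. Thus
$$Z_t=\max\Big(0,\ \ln\frac1{2s_t}\Big)$$
never increases, and it is at least halved by every move other than a repeat. A repeat has probability at most $U<1/2$, so (5) applies with $p=1/4$. By Lemma 4, $Z_{T_1}\le2\ln(1/\gamma)$. Take $\eta=\ln(3/2)>2/5$. Then, except with probability $\delta/3$, after a further
$$T_2=\Big\lceil4\ln\frac{15\ln(1/\gamma)}\delta\Big\rceil$$
steps we have $s>1/3$, and this remains true forever. Condition on any history in which this happens.

**Analysis Part 3 (Potential Function).** From now on every profile satisfies the hypothesis of the next lemma.

**Lemma 5.** *Suppose that $1/3\le s<1$ and all outputs are at most $1/4$. Let $\Delta_i$ be the decrease in $f$ when agent $i$ moves from $x$.*

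1. *We have $\Delta_i\ge0$ for all $i$, and $\sum_i\Delta_i\ge f(x)/9$.*
2. *If $f(x)\le\epsilon/(144n^2)$, then $x$ is an $\epsilon$-approximate equilibrium.*

*Proof.* All oppositions lie in $(0,1)$. A move by $i$ changes the total from $s$ to $r_i$, and it adds $(r_i-s)r_i^2$ to $\sum_{j<k}x_jx_k$. Using $s+r_i\le2$,
$$\Delta_i=\frac{s^3-r_i^3}3+(r_i-s)r_i^2=\frac{(s-r_i)^2(s+2r_i)}3\ \ge\ \frac{(s^2-r_i^2)^2}6=\frac{(x_i-\varphi(s))^2}6 .$$
The numbers $x_i-\varphi(s)$ have average $s(s-\sigma)$, and their squared deviations from this average sum to $V$. As $ns^2\ge1/3$, (4) gives
$$\sum_i\Delta_i\ge\frac{V+ns^2(s-\sigma)^2}6\ge\frac{V+(s-\sigma)^2}{18}\ge\frac{f(x)}9 .$$

For the second claim, apply (4) both to $x$ and to the profile after $i$ moves, whose potential is no larger. This shows that $s$ and $r_i$ are each within $3\sqrt{f(x)}\le\sqrt\epsilon/(4n)$ of $\sigma$. Hence $s\ge1/2$ and $1-r_i\ge3/(4n)$, and
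$$(s-r_i)^2\le\frac\epsilon{4n^2}\le\epsilon\cdot\frac12\cdot\frac9{16n^2}\le\epsilon\, s\,(1-r_i)^2 .$$
This is (3). ∎

The previous mover has $\Delta_i=0$, and every other agent is chosen with probability at least $L$. By Lemma 5, $f(x_t)$ satisfies the hypothesis of (5) with $p=L/9$. Since $f\le1/2$, except with probability $\delta/3$, after a further
$$T_3=\Big\lceil\frac9L\ln\frac{216\,n^2}{\epsilon\delta}\Big\rceil$$
steps we have $f\le\epsilon/(144n^2)$. The potential never increases, so this profile and all later ones are $\epsilon$-approximate equilibria.

The three failure probabilities sum to at most $\delta$, and
$$T_1+T_2+T_3=O\left(\log\log\frac1\gamma+\frac1L\log\frac n{\epsilon\delta}\right).$$
This completes the proof of Theorem 1. ∎

## 4 Conclusion and Open Problems

The upper bound uses $U$ only once, to limit the probability of a repeat in Part 2. Without any assumption on $U$, that probability is still at most $1-(n-1)L$. The same proof, with $p=(n-1)L/2$ in Part 2, then gives $O\big(\frac1{nL}\log\log\frac1\gamma+\frac1L\log\frac n{\epsilon\delta}\big)$.

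Two questions are not settled by our argument.

1. Under uniform selection, the coefficient of $\log(1/\epsilon)$ is $O(n)$ in the upper bound and $\Omega(1)$ in the lower bound. Is it $\Theta(n)$?
2. For general convex costs, can the upper bound of [5] be improved to match the one for lottery contests?

## References

[1] M. Mitzenmacher and E. Upfal. *Probability and Computing*, 2nd edition. Cambridge University Press, 2017.

[2] B. Doerr, D. Johannsen, and C. Winzen. Multiplicative drift analysis. *Algorithmica* 64, 2012.

[3] E. Elkind, A. Ghosh, and P. W. Goldberg. Continuous-time best-response and related dynamics in Tullock contests with convex costs. arXiv:2402.08541, 2024.

[4] C. Ewerhart. The lottery contest is a best-response potential game. *Economics Letters* 155, 2017.

[5] A. Ghosh. Best-response dynamics in Tullock contests with convex costs. arXiv:2310.03528, 2023.

[6] A. Ghosh. Continuous best-response dynamics in concave games. arXiv:2612.39751, 2026.

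[7] A. Ghosh and P. W. Goldberg. Best-response dynamics in lottery contests. arXiv:2305.10881, 2023.

[8] H. Karimi, J. Nutini, and M. Schmidt. Linear convergence of gradient and proximal-gradient methods under the Polyak–Łojasiewicz condition. In *ECML PKDD*, 2016.

[9] G. Tullock. Efficient rent seeking. In *Toward a Theory of the Rent-Seeking Society*. Texas A&M University Press, 1980.
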